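\documentclass[aps,reprint,prl,amsmath,amssymb]{revtex4-1}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{Tracing the local arrow of time to the interactions that drive it}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a decomposition of the local arrow of time into non--negative contributions from single variables, pairs, triplets, and larger groups. At every order its partial sums are at least as large as those of both the minimum irreversibility and the nonequilibrium maximum entropy hierarchies. It is built on the largest divergence that obeys data processing and reduces to the irreversibility for a process and its time reverse. Unlike the earlier series, it ends at order $k$ whenever the nonconservative forces couple at most $k$ variables, however complicated the steady state. We exhibit a kinetic Ising model of $N$ spins, with only pairwise couplings, in which both earlier hierarchies assign all but an exponentially small fraction of the low--temperature entropy production to orders $N/2-1$ and above. The new decomposition assigns all of it to pairs.
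\end{abstract}

\maketitle

Nonconservative forces push probability around loops in the space of states. The resulting currents let an observer tell a recording of the system from the same recording played backward, and for a system coupled to a heat bath this evidence accumulates at the rate of entropy production \cite{Seifert,Kawai}. When there are many variables, we would like to know how many of them must act together to produce the evidence. Lynn, Holmes, Bialek, and Schwab made this question precise by finding the least irreversible dynamics consistent with the behavior of $k$ variables at a time \cite{Lynn-PRL,Lynn-PRE}. More recently, Aguilera, Ito, and Kolchinsky obtained a second hierarchy from a nonequilibrium maximum entropy principle; it allows simultaneous updates and can be evaluated from samples of very large systems \cite{Aguilera}. These and related ideas have been applied to neural activity, from the retina to the whole brain \cite{Lynn-PRL,Aguilera,Geli,Nartallo}, and there are complementary hierarchies in the number of observation times \cite{Cheng}.

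The model for these constructions is the decomposition of the entropy, which in equilibrium stops at order $k$ if the Hamiltonian has at most $k$--body terms \cite{Schneidman,Amari}. We will see that neither hierarchy for irreversibility has the corresponding property: both can miss almost all of the entropy production of a pairwise model until $k$ is about half the size of the system. Here we construct a hierarchy that stops at the order of the driving forces and is never below either predecessor. It has two ingredients, a better divergence and a set of constraints that carry no evidence about the direction of time. Each is maximal in a sense that we make precise, and each can improve the bounds by an arbitrarily large factor.

Consider $N$ variables $x\equiv\{x_{\rm i}\}$, each with finitely many states, in steady state. Let $P(e)$ be the joint probability of the transition $e=(x\rightarrow x')$ in one time step, and write $\tilde e=(x'\rightarrow x)$ and $\tilde P(e)=P(\tilde e)$. The local irreversibility is the Kullback--Leibler (KL) divergence
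\begin{equation}
\dot I = D_{KL}(P\|\tilde P)=\avg{F}_P,\qquad F(e)=\ln\frac{P(e)}{\tilde P(e)},
\end{equation}
where $F$ is the thermodynamic force; the current is $J=P-\tilde P$. We assume that $\dot I$ is finite, so that $P$ and $\tilde P$ have a common support $\mathcal E$. The dynamics need not be Markovian, nor multipartite (one variable changing at a time).

Let $W_k$ be the space of observables $g(e)$ that are sums of terms involving the initial and final states of at most $k$ variables; it includes the constants. Let $\M_k$ be the set of distributions $Q$ with $\avg{g}_Q=\avg{g}_P$ for all $g\in W_k$, that is, with the true $k^{\rm th}$--order marginals. The two existing hierarchies are
\begin{align}
\dot I^{(k)}&=\min_{Q\in\M_k} D_{KL}(Q\|\tilde Q), \label{eq_Lynn}\\
\Sigma^{(k)}&=\min_{Q\in\M_k} D_{KL}(Q\|\tilde P). \label{eq_AIK}
\end{align}
Equation (\ref{eq_AIK}) is the bound of Ref.~\cite{Aguilera}, and Eq.~(\ref{eq_Lynn}) is that of Ref.~\cite{Lynn-PRL} in the general form given in Ref.~\cite{Aguilera}. The original version also requires $Q$ to be multipartite. Our comparisons hold for that version too, since we only bound $\dot I^{(k)}$ from above, using trial distributions that are multipartite whenever $P$ is.

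Equation (\ref{eq_AIK}) bounds $\dot I$ for a simple reason: the choice $Q=P$ is allowed, and it gives $\dot I$. Any other divergence with the same value on the pair $(P,\tilde P)$ would serve, so we should look for the largest. For $\gamma\ge1$ define
\begin{equation}
E_\gamma(Q\|R)=\sum_e\,[Q(e)-\gamma R(e)]_+ ,
\end{equation}
where $[v]_+=\max(v,0)$. The KL divergence has the representation \cite{Sason}
\begin{equation}
D_{KL}(Q\|R)=\int_1^\infty\! d\gamma\left[\frac{E_\gamma(Q\|R)}{\gamma}+\frac{E_\gamma(R\|Q)}{\gamma^2}\right],
\label{eq_rep}
\end{equation}
since each $e$ contributes $Q\ln(Q/R)-Q+R$ to the integral. For a process and its time reverse the two numerators are equal, as we see by relabeling $e\leftrightarrow\tilde e$. We are therefore free to replace both by the larger one,
\begin{align}
\delta_\gamma&=\max\{E_\gamma(Q\|R),\,E_\gamma(R\|Q)\},\\
\D(Q,R)&\equiv\int_1^\infty d\gamma\,\frac{\gamma+1}{\gamma^2}\,\delta_\gamma ,
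\label{eq_D}
\end{align}
and still have $\D(P,\tilde P)=\dot I$. Like each $E_\gamma$, the divergence $\D$ is convex and obeys data processing: it cannot increase when the same stochastic map acts on both arguments. It is lower semicontinuous by Fatou's lemma, and comparison with Eq.~(\ref{eq_rep}) gives
\begin{align}
\D(Q,R)&\ge\max\{D_{KL}(Q\|R),\,D_{KL}(R\|Q)\}, \label{eq_lo}\\
\D(Q,R)&\le D_{KL}(Q\|R)+D_{KL}(R\|Q). \label{eq_up}
\end{align}

Could we do better? Let $\Delta$ be any function of two distributions that obeys data processing and satisfies $\Delta(P',\tilde P')\le D_{KL}(P'\|\tilde P')$ for every finite steady state $P'$. To compare $\Delta(Q,R)$ with $\D(Q,R)$ we may assume that $Q$ and $R$ have the same support, since otherwise $\D=\infty$. Then $\delta_\gamma$ is convex, piecewise linear, and zero at large $\gamma$, so it is a finite sum
\begin{equation}
\delta_\gamma=\sum_a b_a[\gamma_a-\gamma]_+,\qquad b_a>0,\quad \gamma_a>1.
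\end{equation}
Let $A=\{Q>R\}$ and $B=\{R>Q\}$. The value and slope of $\delta_\gamma$ at $\gamma=1$ give $\sum_a b_a(\gamma_a-1)=Q(A)-R(A)$ and $\sum_a b_a=\min\{R(A),Q(B)\}$, and hence
\begin{equation}
\sum_a b_a(\gamma_a+1)\le Q(A)+Q(B)\le 1 .
\label{eq_mass}
\end{equation}
Now build a steady state $P'$ from three--state rings that share one hub state. In ring $a$, each clockwise transition has probability $b_a\gamma_a/3$ and each counterclockwise transition has probability $b_a/3$. The remaining probability, non--negative by Eq.~(\ref{eq_mass}), goes to the self--transition at the hub. By construction,
\begin{equation}
E_\gamma(P'\|\tilde P')=E_\gamma(\tilde P'\|P')=\delta_\gamma .
\end{equation}
Blackwell's theorem says that a stochastic map carries one pair of distributions to another if and only if, for all $\gamma\ge1$ and both orderings of the arguments, $E_\gamma$ is at least as large for the first pair as for the second \cite{Blackwell,Ruch}. Thus $(P',\tilde P')$ can be mapped to $(Q,R)$, and
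\begin{equation}
\Delta(Q,R)\le\Delta(P',\tilde P')\le D_{KL}(P'\|\tilde P')=\D(Q,R).
\label{eq_max}
\end{equation}
This is our first result: $\D$ is the largest data--processing divergence that never overestimates the irreversibility of a steady state. The symmetrized profile $\delta_\gamma$ is borrowed from differential privacy \cite{Dong}, and the argument follows the pattern of maximal extensions in resource theories \cite{Gour}. Divergences other than KL have been used before to estimate \cite{Kwon} and to decompose \cite{Nagase} entropy production.

The second ingredient concerns the constraints. Consider the space $V$ of observables
\begin{equation}
h(e)+\phi(x')-\phi(x),\qquad h(e)=h(\tilde e),
\end{equation}
with $h$ and $\phi$ otherwise arbitrary. These observables are neutral: in every steady state they have the same mean forward and backward in time. There are no others, because the antisymmetric part of a neutral observable must sum to zero around every loop, and so is the change of a potential. Let $\M_k^+$ be the set of distributions that match $P$ on all of $W_k+V$. Explicitly, $Q\in\M_k^+$ if $Q$ has the true $k^{\rm th}$--order marginals, is itself a steady state, and has the true traffic, $Q+\tilde Q=P+\tilde P$. Conservation of probability and time--symmetric observables have been used in a similar spirit to tighten uncertainty relations \cite{Polettini,Dechant}. We define
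\begin{equation}
K^{(k)}=\min_{Q\in\M_k^+}\D(Q,\tilde P),\qquad
K_0^{(k)}=\min_{Q\in\M_k}\D(Q,\tilde P),
\label{eq_K}
\end{equation}
where $K_0^{(k)}$ isolates the effect of changing the divergence. The sets $\M_k^+$ shrink as $k$ grows, and $\M_N^+=\{P\}$, so $K^{(k)}$ increases to $K^{(N)}=\dot I$. Since $\tilde P$ already satisfies the neutral constraints, $K^{(k)}=0$ exactly when all $k^{\rm th}$--order marginals obey detailed balance. The new constraints therefore cannot create low--order irreversibility where there was none, and the noisy XOR of Ref.~\cite{Lynn-PRL}, for example, remains a pure triplet effect.

Equation (\ref{eq_lo}) shows at once that $K_0^{(k)}\ge\Sigma^{(k)}$. To compare with Eq.~(\ref{eq_Lynn}), take any $Q\in\M_k$ and form the mixture $R=(Q+P)/2$, which also lies in $\M_k$. Its time reverse is $(\tilde P+\tilde Q)/2$. Pairing $Q$ with $\tilde P$ and $P$ with $\tilde Q$, joint convexity of the KL divergence gives
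\begin{align}
D_{KL}(R\|\tilde R)&\le\tfrac12 D_{KL}(Q\|\tilde P)+\tfrac12 D_{KL}(P\|\tilde Q)\nonumber\\
&=\tfrac12 D_{KL}(Q\|\tilde P)+\tfrac12 D_{KL}(\tilde P\|Q)\nonumber\\
&\le\D(Q,\tilde P).
\label{eq_mid}
\end{align}
Minimizing over $Q$, we find that at every order
\begin{equation}
\max\{\dot I^{(k)},\Sigma^{(k)}\}\le K_0^{(k)}\le K^{(k)}\le\dot I .
\label{eq_dom}
\end{equation}
With $K^{(0)}=0$ and $K^{(k)}_{\rm int}=K^{(k)}-K^{(k-1)}\ge0$, we then have
\begin{equation}
\dot I=K^{(1)}_{\rm int}+K^{(2)}_{\rm int}+\cdots+K^{(N)}_{\rm int}.
\label{eq_dec}
\end{equation}
Equations (\ref{eq_dom}) and (\ref{eq_dec}) are our central result: a decomposition into non--negative terms whose every partial sum is at least as close to $\dot I$ as those of both earlier hierarchies. By Eq.~(\ref{eq_max}), no admissible $\Delta$ used in place of $\D$ can raise any of these sums.

Two further comparisons follow. First, if $Q\in\M_k^+$ then the mixture $R$ is a steady state with the same marginals and traffic as $P$. By Eq.~(\ref{eq_mid}), $K^{(k)}$ is at least as large as \textit{any} generally valid bound computed from these data, including the short--time uncertainty relation $\dot I\ge2\avg{g}_P^2/\avg{g^2}_P$ for antisymmetric $g\in W_k$ \cite{Otsubo}. Second, the method of Ref.~\cite{Aguilera} can be applied to the distribution $p$ of trajectories with $T$ steps. This gives $\Sigma_T^{(k)}=\min_q D_{KL}(q\|\tilde p)$, where $q$ matches the means of $\sum_t g(e_t)$ for all $g\in W_k$. The stationary Markov chain generated by any $Q\in\M_k^+$ is an allowed $q$, and it has the true distribution of states. If $p$ is Markovian, the chain rule gives $D_{KL}(q\|\tilde p)=TD_{KL}(Q\|\tilde P)$, so
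\begin{equation}
\Sigma^{(k)}_T/T\le K^{(k)}\quad\text{for every } T .
\end{equation}

Although Eq.~(\ref{eq_K}) is a search over distributions, it can be rewritten in terms of averages. For a measurable weight $0\le w(\gamma)\le1$, let $D_w$ be the divergence obtained by replacing $\delta_\gamma$ in Eq.~(\ref{eq_D}) with $wE_\gamma(Q\|R)+(1-w)E_\gamma(R\|Q)$. Then $\D=\max_w D_w$, and $D_w(P,\tilde P)=\dot I$ for all $w$. Because $\D$ is infinite otherwise, we may restrict to $Q$ whose support is exactly $\mathcal E$, and regard observables as functions on $\mathcal E$. For such $Q$ we have $D_w(Q,\tilde P)=\avg{\varphi_w(Q/\tilde P)}_{\tilde P}$, where
\begin{multline}
\varphi_w(\rho)=\int_1^\infty d\gamma\,\frac{\gamma+1}{\gamma^2}\big\{w[\rho-\gamma]_+\\
+(1-w)[1-\gamma\rho]_+\big\}
\label{eq_phi}
\end{multline}
is convex and continuously differentiable for $\rho>0$. Thus $D_w$ is convex and continuous in $Q$. It is also affine and weak--$*$ continuous in $w$, which ranges over a weak--$*$ compact convex set. Under these conditions Sion's minimax theorem \cite{Sion} gives $\min_Q\max_wD_w=\max_w\inf_QD_w$. At fixed $w$ the constraints are linear and are satisfied by the strictly positive point $Q=P$, so Lagrange duality holds and the multiplier $g$ is attained. Minimizing the Lagrangian over each $Q(e)$ separately yields
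\begin{equation}
K^{(k)}=\max_{w}\ \max_{g\in W_k+V}\ \big\langle g(e)-\psi_w\big(g(\tilde e)\big)\big\rangle_P ,
\label{eq_dual}
\end{equation}
where $\psi_w(v)=\sup_{\rho>0}[v\rho-\varphi_w(\rho)]$. The same formula with $g\in W_k$ gives $K_0^{(k)}$.

At fixed $w$, Eq.~(\ref{eq_dual}) is the usual variational form of an $f$--divergence \cite{Nguyen}. The objective is an average over observed transitions, and it is jointly concave in $w$ and $g$, because $\psi_w(v)$ is a supremum of functions that are affine in $(w,v)$. Every trial choice gives a lower bound on $\dot I$, so we can keep as few neutral observables as we like. A useful family of weights is $w=(\lambda\gamma+1-\lambda)/(\gamma+1)$, with $0\le\lambda\le1$, for which
\begin{equation}
D_w(Q,\tilde P)=\lambda D_{KL}(Q\|\tilde P)+(1-\lambda)D_{KL}(\tilde P\|Q).
\label{eq_lam}
\end{equation}
Take $g\in W_k$. At $\lambda=1$ we have $\psi_w(v)=e^v-1$, as in Ref.~\cite{Kim}, and we recover $\Sigma^{(k)}$. At $\lambda=1/2$ we obtain at least $\dot I^{(k)}$, by Eq.~(\ref{eq_mid}). It was noted in Ref.~\cite{Aguilera} that there is no straightforward way to scale $\dot I^{(k)}$ to large systems. We now see that a concave problem with $O(N^k)$ parameters, one more than is needed for $\Sigma^{(k)}$, gives a bound at least as tight as both.

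When does the series in Eq.~(\ref{eq_dec}) stop? By the minimax identity, $K^{(k)}=\dot I$ if and only if $P$ itself minimizes $D_w(Q,\tilde P)$ over $\M_k^+$ for some $w$. By convexity, this holds if and only if the gradient $\varphi_w'(e^F)$ lies in $W_k+V$. Its symmetric part always lies in $V$. Its antisymmetric part is $G(F)=\frac12[\varphi'_w(e^F)-\varphi_w'(e^{-F})]$, an odd function whose slope is, from Eq.~(\ref{eq_phi}),
\begin{equation}
G'(F)=\tfrac12\big[1+w\,e^{-|F|}+(1-w)\,e^{|F|}\big],
\label{eq_G}
\end{equation}
with $w$ evaluated at $\gamma=e^{|F|}$. So $K^{(k)}=\dot I$ exactly when some such $G(F)$ is an observable in $W_k$ plus the change of a potential. The weight with $\lambda=1$ gives $G(F)=F$, and the condition becomes
\begin{equation}
F(x\rightarrow x')=f(x\rightarrow x')+\phi(x')-\phi(x),\quad f\in W_k .
\label{eq_drive}
\end{equation}

Equation (\ref{eq_drive}) has a direct physical meaning. In a Markov system with local detailed balance, the log ratio of forward and backward transition probabilities is $-\beta[H(x')-H(x)]+f$, where $H$ is the energy, $\beta$ the inverse temperature, and $f$ the work done by nonconservative forces, in units of $1/\beta$. Then $\phi=-\beta H-\ln\pi$, where $\pi$ is the steady--state distribution. We conclude that if the nonconservative forces couple at most $k$ variables, all terms beyond order $k$ in Eq.~(\ref{eq_dec}) vanish, whatever the energy landscape and however strong the driving. By contrast, the same optimality condition shows that $\Sigma^{(k)}=\dot I$ only if $F$ itself lies in $W_k$, and $F$ contains $\ln\pi$, which need not be of low order.

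The termination is stable. Suppose that the right side of Eq.~(\ref{eq_drive}) has an extra term $r(e)$ of arbitrary order. Choosing $\lambda=1$ and $g=F-r$ in Eq.~(\ref{eq_dual}) gives
\begin{equation}
\sum_{l>k}K^{(l)}_{\rm int}\le\avg{e^{-r}-1+r}_P ,
\end{equation}
which is quadratic in small $r$. This is the loss function of Ref.~\cite{Aguilera}, but the residual no longer includes the potential. If we want a test for low--order driving rather than the tightest bound, we can hold $\lambda=1$ in Eq.~(\ref{eq_dual}); the result equals $\dot I$ if and only if Eq.~(\ref{eq_drive}) holds. That special case is a projection onto a subspace of forces, of the general kind suggested in Ref.~\cite{Kolchinsky}.

To see how much is gained, consider a ferromagnet of $2n$ spins $y_{\rm j}=\pm1$ coupled to two probe spins $s_1$ and $s_2$, so that $N=2n+2$; we take $n\ge3$. The energy is pairwise,
\begin{equation}
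H=-u^2-n\,u\,(s_1+s_2),\qquad u=\tfrac12\sum_{\rm j}y_{\rm j}.
\end{equation}
At each step one spin is chosen at random and set to $\pm1$ with probability $e^{\pm h_{\rm i}}/(2\cosh h_{\rm i})$, where $h_{\rm i}$ is its local field in $-\beta H$ \cite{Glauber}. We drive the system by adding $\kappa s_2$ to the field on $s_1$ and $-\kappa s_1$ to the field on $s_2$, with $\kappa>0$. Every field is linear in the other spins, and Eq.~(\ref{eq_drive}) holds with $f=\kappa(s_1's_2-s_2's_1)\in W_2$. Single binary variables in steady state obey detailed balance, so $K^{(1)}=0$, and at all temperatures
\begin{equation}
K^{(2)}_{\rm int}=\dot I .
\label{eq_pair}
\end{equation}

To evaluate the earlier hierarchies we let $\beta\rightarrow\infty$, writing $\lesssim$ and $\asymp$ for relations that hold up to positive factors independent of $\beta$. The drive changes each flip probability by a factor between $e^{-2\kappa}$ and $e^{2\kappa}$. By the matrix--tree formula, $\pi(x)$ is a ratio of sums of products of $2^N-1$ flip probabilities \cite{Schnakenberg}, so $\pi(x)\asymp\epsilon\, e^{-\beta H(x)}$, where $1/\epsilon=\sum_xe^{-\beta H(x)}$. For every flip, therefore,
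\begin{equation}
P(x\rightarrow x')\asymp\epsilon\,e^{-\beta\max\{H(x),H(x')\}} .
\label{eq_flux}
\end{equation}
There are two wells in which $H\le-1$: the states with $u>0$ and $(s_1,s_2)\ne(-,-)$, and those with $u<0$ and $(s_1,s_2)\neq(+,+)$. Everywhere else $H\ge0$, and no single flip connects the two wells. We call a flip fast if it stays inside a well, so that $P\gtrsim\epsilon e^\beta$. All other flips are slow, with $P\lesssim\epsilon$.

The slow scale controls both the irreversibility and the currents. Fix $y$ with $u=0$. The four states of the probes all have $H=0$, and $F$ sums to $8\kappa$ around the loop that they form. One of these flips has $F\ge2\kappa$ and $P\asymp\epsilon$, and together with its reverse it contributes $P(1-e^{-F})F$ to $\dot I$. All other pairs contribute non--negatively, so
\begin{equation}
\dot I\gtrsim\epsilon .
\label{eq_Ilow}
\end{equation}
Within each well the probes visit only three corners of their square and cannot complete the loop. On fast flips we thus have $F=\chi(x')-\chi(x)$ for some function $\chi$. Take a fast flip $x\rightarrow x'$ with $J>0$, and let $U$ be the set of well states with $\chi\le\chi(x)$. Every fast flip that leaves $U$, including the chosen one, has $F>0$ and hence $J>0$. The total current leaving $U$ is zero, so these currents are balanced by slow flips alone. It follows that $|J(e)|\lesssim\epsilon$ on every flip, fast or slow.

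Next we show that low--order observables cannot locate these currents. Let $g\in W_k$ be antisymmetric, with $k\le n-1$. Antisymmetrizing term by term, we see that only terms involving spin $\rm i$ contribute when $\rm i$ flips from $-1$ to $+1$. On these flips $g$ is a polynomial of degree at most $n-2$ in the other spins. Fix the probes that are not flipping. If they are not all down, the flip is fast whenever at most $n-2$ of the other $y_{\rm j}$ are down; if they are all down, it is fast whenever at most $n-2$ of the other $y_{\rm j}$ are up. Either way, the fast flips include a Hamming ball of radius $n-2$. A polynomial of degree at most $n-2$ is determined by its values on such a ball: in $0/1$ variables that vanish at the center, its coefficients can be read off in order of increasing degree.

The values of $g$ on all flips are therefore linear combinations of its values on fast flips, with coefficients that do not depend on $\beta$. Substituting these combinations into $\sum_eJg$, we obtain an antisymmetric $j(e)$, supported on fast flips, such that
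\begin{equation}
\sum_e j(e)g(e)=\sum_eJ(e)g(e),\qquad |j(e)|\lesssim\epsilon .
\label{eq_j}
\end{equation}
Both sums vanish for symmetric $g$, so the equality holds on all of $W_k$. Since $|j|/\tilde P\lesssim e^{-\beta}$, at large $\beta$ the function $Q=\tilde P+j$ is a probability distribution, and it lies in $\M_k$. By Eq.~(\ref{eq_up}),
\begin{equation}
\D(Q,\tilde P)\le\sum_e j\ln\left(1+j/\tilde P\right)\lesssim\epsilon\,e^{-\beta}.
\end{equation}
Combining this with Eqs.~(\ref{eq_dom}) and (\ref{eq_Ilow}), we find
\begin{equation}
\frac{\max\{\dot I^{(k)},\Sigma^{(k)}\}}{\dot I}\le\frac{K_0^{(k)}}{\dot I}\lesssim e^{-\beta}
\quad\text{for } k\le\frac N2-2 .
\label{eq_sep}
\end{equation}
This should be compared with Eq.~(\ref{eq_pair}). In a pairwise model driven by one nonreciprocal bond, both earlier decompositions attribute essentially the entire arrow of time to groups of at least $N/2-1$ spins. They allow the current to be moved onto fast flips, where it costs almost nothing, but a current that is confined to the wells and conserves probability cannot circulate around the driven loop.

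Trajectories of any fixed length $T$ do not close this gap. For each fast flip $e=(x\rightarrow x')$, add weight $j(e)$ to $\tilde p$ on each of the $T$ trajectories that make this flip and otherwise stay put. The mean of $\sum_tg(e_t)$ changes by $T\sum_e jg$, as required, since the contribution of the self--transitions is symmetric in $x$ and $x'$ and cancels. In a well, flipping a majority $y_{\rm j}$ raises the energy, so the probability of staying put is at least $1/(2N)$. These trajectories thus have $\tilde p\gtrsim\epsilon e^\beta$, and $\Sigma_T^{(k)}/\dot I\lesssim e^{-\beta}$ as before. The trajectory bound per step does reach $\dot I$ if $T\rightarrow\infty$ at fixed $\beta$, because $\phi$ then contributes only a boundary term. Equation (\ref{eq_dual}) reaches it from single transitions. By symmetry $\phi$ depends only on $(s_1,s_2,u)$ in this model, so at most $4(N-1)$ extra parameters are needed.

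The gain in Eq.~(\ref{eq_sep}) comes from the neutral constraints. A second example shows that the divergence matters on its own. Take binary variables $z,y_1,\dots,y_m\in\{0,1\}$, with $m=N-1\ge3$, and let $\ell=\sum_{\rm j}y_{\rm j}$. We specify $P$ by weights, up to a normalization $C$ that has a finite limit as a parameter $\eta\rightarrow0$. The variable $z$ flips only at three levels of $\ell$, with the following total weights, shared equally among the configurations of each level:
\begin{equation}
\begin{array}{c|ccc}
 & \ell=1 & \ \ell=2\ & \ell=m\\ \hline
z:0\rightarrow1 & 2 & \eta & \eta\\
z:1\rightarrow0 & 1+\eta & 1 & \eta
\end{array}
\end{equation}
Every self--transition and every flip of a $y_{\rm j}$ has weight one. To make this a steady state, we share an additional weight $1-\eta$ equally among the flips $\ell=1\rightarrow2$ at $z=1$, and likewise among the flips $\ell=2\rightarrow1$ at $z=0$. Only the flips of $z$ at $\ell=2$ have a diverging force, so $C\dot I=\ln(1/\eta)+O(1)$.

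All pairwise marginals are preserved if we change a row of the table while keeping its total and its mean $\ell$, and subtract the change in each flip from the self--transition at its initial state. Adding $(\frac14,-\frac12,\frac14)$ at $\ell=(0,1,2)$ to both rows makes all forces bounded, so $\dot I^{(2)}=O(1)$. Alternatively, we can move the unit weight at $\ell=2$ in the second row, sending a fraction $1/(m-1)$ to $\ell=m$ and the rest to $\ell=1$. This gives $C\Sigma^{(2)}\le\ln(1/\eta)/(m-1)+O(1)$. But any $Q\in\M_2$ with finite $\D(Q,\tilde P)$ is supported on $\mathcal E$, where $z$ flips only at $\ell\ge1$, and it must reproduce the weighted sum of $\ell-1$ over the first row, which is $m\eta$. It can therefore give weight at most $m\eta$ to the flips $z:0\rightarrow1$ at $\ell=2$, to which $\tilde P$ gives weight one. Coarse--graining to this event and its complement gives $CD_{KL}(\tilde P\|Q)\ge\ln[1/(m\eta)]-1$. Thus, as $\eta\rightarrow0$,
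\begin{equation}
\frac{\dot I^{(2)}}{\dot I}\rightarrow0,\quad
\frac{\Sigma^{(2)}}{\dot I}\le\frac{1}{N-2}+o(1),\quad
\frac{K_0^{(2)}}{\dot I}\rightarrow1 .
\end{equation}
With the same pairwise observables, the new bound captures all of the irreversibility in this limit, and the choice $\lambda=0$ in Eq.~(\ref{eq_lam}) already suffices.

In summary, we have decomposed the local arrow of time into non--negative terms whose partial sums dominate both existing hierarchies and whose last nonzero term comes no later than the order of the nonconservative forces. These gains have costs. Like $\Sigma^{(k)}$, and unlike $\dot I^{(k)}$, the new bounds require simultaneous recordings of all the variables; if only the marginals are known, Eq.~(\ref{eq_Lynn}) remains the appropriate construction. The full space of neutral observables grows exponentially with $N$. Truncating it preserves Eq.~(\ref{eq_dom}), but termination is then guaranteed only if the potential in Eq.~(\ref{eq_drive}) is among those retained. Finally, our results concern exact distributions, and we have not analyzed the errors that come from finite data.

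For experiments, Eq.~(\ref{eq_dom}) means that the pairwise share of $66$--$74\%$ reported for retinal neurons \cite{Lynn-PRL} is a lower bound on the pairwise share in Eq.~(\ref{eq_dec}), for the same transition probabilities. Equation (\ref{eq_sep}) shows that the remainder is not, by itself, evidence for higher--order mechanisms. For groups of five neurons the potential takes only 32 values, so the full problem is small, and the same recordings could be used to ask whether any of the retina's local arrow of time requires more than pairwise driving.

\end{document}
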